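\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\A}{{\cal A}}
\newcommand{\T}{{\cal T}}
\newcommand{\Nt}{\tilde N}
\newcommand{\Gb}{\bar\Gamma}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\title{An Exact Sum Rule for the BPS Spectra of Gauge Theories in Two and Four Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the relation between the BPS degeneracies of two-dimensional ${\cal N}=(2,2)$ QED and those of four-dimensional ${\cal N}=2$ SQCD at the baryonic root. It holds at all couplings, for any number of colours and any asymptotically free number of flavours $N_f\geq N$. Each two-dimensional index is a weighted sum of four-dimensional spin characters over charges which differ by massless quarks. The sum rule is an identity in the spin fugacity and includes multiplets of every spin. It follows from an action of the four-dimensional wall-crossing operators on a Fock space, whose first level reproduces the soliton spectrum. We also determine the role of the massive vector multiplets.
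\end{abstract}

\section{Introduction}

Certain gauge theories in two and four dimensions have BPS states of exactly equal mass. This paper concerns the more delicate question of how many such states each theory contains. For $N\geq2$ and $0\leq\Nt<N$, the theories are the following.

{\bf Theory A:} ${\cal N}=(2,2)$ $U(1)$ gauge theory in two dimensions. It has $N$ chiral multiplets of charge $+1$ and $\Nt$ of charge $-1$, with twisted masses $m_i$ and $\tilde m_j$, and a dynamical scale $\Lambda$.

{\bf Theory B:} ${\cal N}=2$ $SU(N)$ gauge theory in four dimensions. It has $N+\Nt$ flavours with the same masses and the same scale, and is placed at the root of the baryonic branch.

Dorey, Hollowood and Tong \cite{dht}, extending \cite{nick}, showed that the two central charges coincide. They matched a family of states at weak coupling, and proposed that the BPS states of Theory A correspond everywhere to the massive hypermultiplets of Theory B. The equality of masses was later explained by realising Theory A on a vortex string \cite{ht,sy}, and has recently been extended to other vacua \cite{ivy}.

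Less is known about degeneracies. Ritz \cite{ritz} related them near Argyres--Douglas points. Dorey and Petunin \cite{dp} assumed the correspondence at strong coupling and recovered the semiclassical dyon towers by wall-crossing; see also \cite{bsy}. The closest result to ours is due to Lee and Yi \cite{ly}. For $\Nt=0$ at weak coupling, they found that a flavoured kink generally corresponds to several dyons, including some of higher spin. In the cases they computed, the indices agree after summing over these dyons. The correspondence therefore cannot be one-to-one. To our knowledge no version of it has been derived for general charges and couplings.

Our main result is such a version. At the root, Theory B has $N$ massless hypermultiplets, which we call quarks at any coupling. Let $q_k$ be their charges and $\epsilon_k$ their central charges just off the root. A charge $a$ of Theory A corresponds to a whole class of four-dimensional charges $\gamma+n\cdot q$, with $n\in\mathbb Z^N$. Write $|n|=\sum_kn_k$, and let $\Omega(\gamma;y)$ be the protected spin character, equal to $1$ for a hypermultiplet and $-y-y^{-1}$ for a vector multiplet. If $\mu(a)$ is the index of solitons of charge $a$ running from vacuum $j$ to vacuum $i$, then
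\begin{equation}
\sum_{n\in\mathbb Z^N}(-1)^{n_i+n_j}\,y^{|n|+n_i+n_j}\;\Omega(\gamma+n\cdot q;y)=\pm y^{r}\,\mu(a).
\label{main}
\end{equation}
Here the root is approached with ${\rm Im}(\epsilon_i/Z_a)>0>{\rm Im}(\epsilon_j/Z_a)$, the side on which the quarks $q_i$ and $q_j$ do not bind. The factor $\pm y^r$, with $r$ an integer, depends on the representative $\gamma$ and on sign conventions. The formula holds for generic masses and any $\Lambda$, whenever $a$ is off the walls of marginal stability.

There are companion formulae for a non-zero pure flavour charge $f$. Let $\omega_i(f)$ be the index of BPS particles of Theory A in vacuum $i$. Then, for generic parameters,
\begin{align}
\sum_n y^{|n|}\,\Omega(f+n\cdot q;y)&=
\begin{cases}y^{\pm1}& \text{if } Z_f=\pm(m_k-\tilde m_j)\text{ for some }k,j,\\ 0&\text{otherwise,}\end{cases}
\label{bulk}\\
\sum_n y^{|n|}\,\frac{y^{2n_i}-1}{y-y^{-1}}\;\Omega(f+n\cdot q;y)&=y^{2\nu(f)}\,\omega_i(f).
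\label{neutral}
\end{align}
The integer $\nu(f)$ is the sum of the coefficients of the $m_k$ in $Z_f$. Together, (\ref{main}) and (\ref{neutral}) express every BPS index of Theory A in terms of Theory B.

The derivation rests on standard physical inputs, listed as (A1)--(A4) and (B1)--(B4) below. These are the two wall-crossing formulae, the finiteness of the spectrum below a given mass, the light spectrum where two vacua collide and, for (\ref{bulk}) and (\ref{neutral}) only, the perturbative spectrum. We assume these inputs and derive everything else. In particular, no massive dyon spectrum is assumed in any chamber, apart from the states which become light at a collision.

The first step is to show that the wall-crossing operators of Theory B act on the Fock space of $N$ oscillators, one for each massless quark. At level one they become $N\times N$ matrices which obey the two-dimensional wall-crossing formula. The second step is to show that these matrices are those of Theory A. Several ingredients have precedents. The behaviour of bound states near a massless hypermultiplet was analysed in \cite{adjm}, and the divisibility property we use is familiar from quantum cluster algebras \cite{bz}. Vortex defects were obtained by Higgsing at the level of the superconformal index in \cite{grr,cgs}, and vortices form oscillator modules in three dimensions \cite{vv}. Our uniqueness argument adapts the recursion in mass used for spectral networks and attractor flows \cite{sn,ks2}.

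Section 2 collects the facts we need about Theory A. In Section 3 we construct the Fock space action for Theory B. Section 4 compares the two theories and derives the sum rules, and Section 5 describes their consequences. A local calculation is deferred to Appendix A.

\section{Theory A}

Set $P(v)=\prod_i(v-m_i)$ and $Q(v)=\prod_j(v-\tilde m_j)$. With $z=\pm\Lambda^{N-\Nt}$, the vacua are the $N$ roots $v_i(z)$ of $P=zQ$ \cite{hh,dht}. They form the fibre over $t=z$ of the curve
\begin{equation}
\Sigma:\qquad t=P(v)/Q(v),\qquad t\in\mathbb C^*.
\end{equation}
This curve is the $v$-plane punctured at the masses. We fix generic masses and vary $z$. By generic we mean that $P/Q$ has $N+\Nt-1$ distinct critical values $z_b$, and that the mass differences obey no accidental integer relations. At each $z_b$ two vacua collide. Let $C$ be $\mathbb C^*$ with the $z_b$ removed.

Charges are the elements of $H_1(\Sigma,\{v_i\})$ along which $t$ has no net winding. We call them {\em classes} and denote their lattice by $\Gb$. The boundary of a class $a$ is its topological charge $T(a)\in\mathbb Z^N$. A soliton from $v_j$ to $v_i$ has $T=e_i-e_j$, and its central charge obeys
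\begin{equation}
Z_a=\frac1{2\pi i}\int_a v\,\frac{dt}{t},\qquad dZ_a=(v_i-v_j)\,\frac{dz}{2\pi i z}.
\label{dz}
\end{equation}
Let $c_i$ and $\tilde c_j$ be loops around the punctures, oriented so that $t$ winds once. Their periods are $m_i$ and $\tilde m_j$. The classes with $T=0$ form the flavour lattice $\Gamma_f$, consisting of combinations of these loops whose coefficients sum to zero.

The spectrum is conveniently packaged in an algebra $\A^A=\bigoplus_{i,j}\A_{ij}$ \cite{2d4d}, which we take over the field $\mathbb Q(y)$. The space $\A_{ij}$ has one basis element $x_a$ for each class with $T(a)=e_i-e_j$. The product $\A_{ij}\times\A_{jk}\to\A_{ik}$ is $x_ax_b=\pm x_{a+b}$, and all other products vanish. We write $1_i$ for the unit of $\A_{ii}$. The centre is spanned by the flavour fugacities $x_f$, with $x_fx_{f'}=x_{f+f'}$. These algebras form a local system over $C$, in which the $x_f$ are single-valued.

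Each ray $\ell=e^{i\theta}\mathbb R_+$ is assigned an element $S^A_\ell(z)$, built from the states whose central charges lie on it. Solitons and flavoured particles contribute, respectively,
\begin{equation}
1+\mu(a)\,x_a\qquad\text{and}\qquad\sum_i1_i\prod_f(1-x_f)^{\omega_i(f)}.
\label{factors}
\end{equation}
On a wall of marginal stability, $S_\ell^A$ is the ordered product of the factors which merge onto $\ell$. We always discard terms heavier than an arbitrary cutoff $M$. A class is {\em occupied} if it has non-zero index. We use the following properties.

{\bf (A1)} Take the product of the $S_\ell$ over an acute sector, with phases decreasing from left to right. It is locally constant in $z$ as long as no occupied ray meets the boundary of the sector \cite{cv,2d4d,km}.

{\bf (A2)} Near any point of $\mathbb C^*$, only finitely many classes are occupied below mass $M$. None of them is massless on $C$.

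{\bf (A3)} Suppose that vacua $1$ and $2$ collide at $z_b$. The only states which become massless there are the soliton of the cubic Landau--Ginzburg model, of class $a_b$, and its antiparticle. Since $Z_{a_b}\propto(z-z_b)^{3/2}$, there are three curves leaving $z_b$ on which one of these two lies on $\ell$. In counterclockwise order the curves carry factors $1+s$, $1+\bar s$, $1+s$, where $s\in\A_{12}$ and $\bar s\in\A_{21}$ are monomials of class $\pm a_b$. These elements and the counterclockwise monodromy $h$ of the algebra satisfy
\begin{equation}
\bar s s=-1_2,\qquad h(\,\cdot\,)=w(\,\cdot\,)w^{-1},\qquad
w=(1+s)(1+\bar s)(1+s)=s+\bar s+\sum_{k>2}1_k.
\label{local}
\end{equation}
This is the usual statement that a spectral network has no net holonomy around a branch point \cite{sn}.

{\bf (A4)} As $z\to0$, the flavoured particles in vacuum $i$ below mass $M$ are the elementary quanta \cite{dht}. Thus $\omega_i(f)$ has modulus one for $f=\pm(c_i-c_k)$, $k\neq i$, and for $f=\pm(c_i-\tilde c_j)$, and vanishes otherwise.

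\section{Theory B}

Near the root, the Seiberg--Witten curve can be written as \cite{dht,witten}
\begin{equation}
\big(tQ(v)-P(v)\big)(t-z)+t\,\delta(v)=0,\qquad \deg\delta\leq N-1.
\label{curve}
\end{equation}
The coefficients of $\delta$ account for the $N-1$ Coulomb moduli and a common shift of the bare masses. At $\delta=0$ the curve splits into $\Sigma$ and the plane $t=z$, which meet in $N$ nodes at $v=v_k$. The vanishing cycle $q_k$ is a counterclockwise loop around $v_k$ on $\Sigma$. To first order its period is $\epsilon_k=\pm\delta(v_k)/(P'-zQ')(v_k)$. For $z\in C$ the $\epsilon_k$ are therefore coordinates transverse to the root.

The charge lattice $\Gamma$ consists of the cycles with no net winding in $t$, and the Dirac pairing is the intersection form. Because the plane $t=z$ is contractible, shrinking the vanishing cycles gives
\begin{equation}
\Gamma\big/\textstyle\bigoplus_k\mathbb Zq_k=\Gb,\qquad \pr{q_k}{\gamma}=T_k(\gamma).
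\end{equation}
The central charge of $\gamma$ tends to (\ref{dz}) at the root. The loops around the punctures pair to zero with all cycles, and they embed $\Gamma_f$ in $\Gamma$.

Let $\T$ be the quantum torus over $\mathbb Q(y)$, with $X_\gamma X_{\gamma'}=(-y)^{\pr\gamma{\gamma'}}X_{\gamma+\gamma'}$. The states of charge $\gamma$ define the operator
\begin{equation}
U_\gamma=\exp\sum_{l\geq1}\frac{\Omega(\gamma;y^l)\,X_{l\gamma}}{l\,(y^{-l}-y^{l})}.
\label{U}
\end{equation}
For a hypermultiplet this equals $E(X_\gamma)$, where $E(X)=\prod_{l\geq0}(1-y^{2l+1}X)^{-1}$. Our inputs parallel those for Theory A.

{\bf (B1)} The product of the $U_\gamma$ over an acute sector, with phases decreasing from left to right, is constant as long as no state crosses the boundary of the sector \cite{ks,dg,framed}. This ordering is the one compatible with the Picard--Lefschetz formula. A counterclockwise circuit around a point where $\alpha$ vanishes acts as $\tau_\alpha(\gamma)=\gamma+\pr\alpha\gamma\alpha$.

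{\bf (B2)} Near a point of the root with $z\in C$, and for $\arg\epsilon_k$ in any bounded range, only finitely many charges are occupied below mass $M$. The only ones which become massless are the hypermultiplets $\pm q_k$. Near $z_b$, only finitely many classes in $\Gb$ are occupied below mass $M$.

This replaces the support property of \cite{ks} in the presence of massless states; see \cite{bppw} for conditions of this kind.

{\bf (B3)} Near $z_b$ the curve (\ref{curve}) reduces to
\begin{equation}
Y^2=(x^2-c)^2+\delta_1x+\delta_0,\qquad c\propto z-z_b.
\label{ad}
\end{equation}
Apart from the other $N-2$ quarks, the states which become massless are those of this Argyres--Douglas theory (compare \cite{tong}). They are hypermultiplets, one for each saddle connection between roots of the quartic. Two roots are joined by at most one saddle connection, and the saddle connections link all four roots \cite{sv,wkb}.

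{\bf (B4)} As $z\to0$, the states with $T=0$ below mass $M$ are the perturbative ones. The electric cycle of colour $k$ encloses both $m_k$ and $v_k$, so it equals $c_k+q_k$. The massive states are thus hypermultiplets of charge $\pm(q_k+c_k-c_l)$ and $\pm(q_k+c_k-\tilde c_j)$, and vector multiplets of charge $q_k+c_k-q_l-c_l$, with $k\neq l$.

We now examine how the massive spectrum depends on the direction from which the root is approached. Take a narrow sector around $\ell=e^{i\theta}\mathbb R_+$ whose boundary is unoccupied at the root. Let $A$ be the ordered product of $U_\gamma$ over the massive states in it. Say that $q_k$ is on the $\pm$ side if $\pm{\rm Im}(e^{-i\theta}\epsilon_k)>0$, keeping $\pm\epsilon_k$ outside the sector. For small $\epsilon$ no massive state crosses the boundary, so by (B1) the product $A$ depends only on these $N$ signs.

Carry one quark $q$ through the sector from the $+$ side to the $-$ side. Applying (B1) to a slightly wider sector gives
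\begin{equation}
A_-=E(X_q)\,A_+\,E(X_q)^{-1}.
\label{flip}
\end{equation}
This holds to every order in $X_q$, since $|\epsilon|$ may be taken arbitrarily small. If $\pr q\gamma=p$, then $X_qX_\gamma=y^{2p}X_\gamma X_q$, and hence
\begin{equation}
E(X_q)X_\gamma E(X_q)^{-1}=
\begin{cases}
X_\gamma\prod_{l=0}^{p-1}(1-y^{2l+1}X_q),&p\geq0,\\[3pt]
X_\gamma\prod_{l=0}^{-p-1}(1-y^{-2l-1}X_q)^{-1},&p<0.
\end{cases}
\label{conj}
\end{equation}
By (B2), both $A_+$ and $A_-$ are Laurent polynomials below the cutoff. The denominators in (\ref{conj}) must therefore cancel.

To express this, write $H_T$ for the part of $H\in\T$ with topological charge $T$. Call $H$ {\em regular} if, whenever $T_k<0$,
\begin{equation}
H_T\ \text{ is divisible on the right by }\ \prod_{l=0}^{-T_k-1}(1-y^{-2l-1}X_{q_k}).
\label{reg}
\end{equation}
We have shown that {\em $A$ is regular when all quarks are on the $+$ side}.

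Regularity has a simple meaning. Let $X_{q_k}$ act on states $|n_1,\dots,n_N\rangle$ as $y^{2n_k+1}$, so that $X_\gamma$ shifts $n$ by $T(\gamma)$. Then (\ref{reg}) says that no $n_k$ can be lowered from a non-negative value to a negative one. Regular elements therefore act on a Fock space, and they preserve its level $\sum_kn_k$. We need only levels zero and one, which we now define without choosing a basis.

For $H$ of topological charge $e_i-e_j$, let $[H]_j$ be its residue modulo the left ideal generated by the elements $X_{q_k}-y^{1+2\delta_{jk}}$. These residues span a space $\A^B_{ij}$. The commutation rule for $X_{q_k}$ shows that multiplication in $\T$ induces products $\A^B_{ij}\times\A^B_{jk}\to\A^B_{ik}$. For $T(\gamma)=e_i-e_j$ we have
\begin{equation}
[X_{\gamma+n\cdot q}]_j=(-y)^{n_i-n_j}[X_\gamma X_{n\cdot q}]_j=(-1)^{n_i+n_j}\,y^{|n|+n_i+n_j}\,[X_\gamma]_j.
\label{weight}
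\end{equation}
Thus $\A^B_{ij}$ has one basis element for each class in $\Gb$ of topological charge $e_i-e_j$, just as in Theory A. The centre of $\A^B$ is spanned by the $X_f$. Define
\begin{equation}
\rho(H)=\sum_{i,j}[H_{e_i-e_j}]_j,\qquad \rho_0(H)=H_0\big|_{X_{q_k}=y}.
\end{equation}

Both maps are multiplicative on regular elements. To see this for $\rho$, write
\begin{equation}
(HH')_{e_i-e_k}=\sum_{n:\,|n|=1}H_{e_i-n}\,H'_{n-e_k}.
\end{equation}
If some $n_l$ is negative, then by (\ref{reg}) the second factor is divisible by $1-y^{-1-2\delta_{lk}}X_{q_l}$, and the term drops out of $[\;\cdot\;]_k$. The surviving terms have $n=e_j$ for some $j$, and they give the matrix product. The same argument with $|n|=0$ applies to $\rho_0$.

Finally, fix $\epsilon_k=i\eta e^{i\theta}$ for all $k$, with $\eta$ small and positive. This makes $\A^B$ a local system over $C$, and the same local system serves for all rays near $\ell$. Let $A_\ell$ be the ordered product over the states which converge onto $\ell$ at the root, and set
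\begin{equation}
S^B_\ell(z)=\rho(A_\ell).
\end{equation}
Each $A_\ell$ is regular, so (B1) and (B2) imply that the $S^B_\ell$ obey (A1) and (A2). In Appendix A we show, using (B3), that they also obey (A3), including the relations (\ref{local}).

\section{The Correspondence}

We begin by identifying the two algebras. This has to be done globally on $C$, because the relative signs and powers of $y$ determine which cancellations occur in the sum rule.

Choose a base point in $C$, disjoint paths from it to each $z_b$, and a loop around $z=0$. The curve $\Sigma$ retracts onto the preimage of this graph. Up to contractible edges, the preimage consists of the arcs $a_b$ and the loops $c_i$. Hence the $a_b$ and the differences $c_i-c_1$ form a basis of $\Gb$.

In either theory, transport the element $s$ from each $z_b$ to the base point and call the result $s_b$. The monodromy around $z=0$ fixes the centre. It also fixes each $1_i$, since the $v_i$ tend to the distinct points $m_i$. It therefore multiplies $\A_{ij}$ by $d_i/d_j$, where $d_1=1$ and $d_i$ is a central monomial of class $c_i-c_1$.

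Since $\Sigma$ is connected, some $N-1$ of the $s_b$ form a tree joining all the vacua. They supply matrix units which identify the algebra with the $N\times N$ matrices over its centre. Each of the remaining $\Nt$ elements $s_b$ is a matrix unit times a central monomial. The classes of these $\Nt$ monomials and of $d_2,\dots,d_N$ form a basis of $\Gamma_f$, so the centre is the Laurent polynomial ring in them. It follows that there is a unique class-preserving isomorphism
\begin{equation}
\varphi:\A^A\to\A^B,\qquad \varphi(1_i)=1_i,\quad\varphi(s_b^A)=s_b^B,\quad\varphi(d_i^A)=d_i^B.
\end{equation}

By construction $\varphi$ commutes with the monodromy around $0$. By (\ref{local}) it also commutes with the monodromy around each $z_b$. It therefore extends over $C$, and it matches the light factors on all three curves at each $z_b$. It is locally independent of $\theta$. All the generators are monomials, so for any $\gamma$ in the class $a$
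\begin{equation}
\varphi(x_a)=\pm y^{r'}[X_\gamma]_j,\qquad r'\in\mathbb Z.
\label{mono}
\end{equation}

Call a ray {\em exceptional} if it contains $Z_f$ for some non-zero $f\in\Gamma_f$, or a non-zero value taken by some $Z_a$ at some $z_b$. There are countably many exceptional rays. We claim that for every other ray
\begin{equation}
S^B_\ell(z)=\varphi\big(S^A_\ell(z)\big)\qquad\text{for all }z\in C.
\label{equal}
\end{equation}
Let $u(z)$ be the smallest mass of a class in which the two sides differ. Put $u=\infty$ if there is no such class, and also at the points $z_b$. The proof has three steps.

(1) {\em The function $u$ is lower semicontinuous on $\mathbb C^*$.} Suppose that $u(z_0)>M$ with $z_0\in C$. Choose a sector around $\ell$ so narrow that at $z_0$ it contains no other occupied ray below the cutoff. By (A1), the two sector products agree up to mass $M$ near $z_0$. The factorisation of a sector product into rays is unique, by induction on mass. Hence $u>M$ near $z_0$.

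Near $z_b$, only finitely many classes are occupied below mass $M$. Those which remain massive at $z_b$ stay off $\ell$, because $\ell$ is not exceptional. Only the light states can lie on $\ell$, and their factors agree. So $u>M$ near $z_b$ for every $M$.

(2) {\em Wherever $u$ is finite, it can be decreased.} Let $u(z_0)$ be attained by the class $a$. Since $\ell$ contains no flavour class, $T(a)=e_i-e_j$ with $i\neq j$. For $z$ near $z_0$, the coefficient of $a$ in its ray factor equals its coefficient in the sector product, minus an expression in the coefficients of lighter classes. The lighter coefficients agree in the two theories. The discrepancy in class $a$ therefore persists near $z_0$.

By (\ref{dz}) we can move $z$ so that $Z_a$ stays on $\ell$ and $|Z_a|$ decreases. Along this motion
\begin{equation}
u(z)\leq u(z_0)-D(z_0,z),
\label{descent}
\end{equation}
where $D$ is the distance on $\mathbb C^*$ defined by the line element $\min_{k\neq l}|v_k-v_l|\,|dz/2\pi z|$.

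(3) {\em The descent cannot escape to $0$ or $\infty$.} As $z\to0$ the vacua tend to the distinct points $m_i$. As $z\to\infty$, $\Nt$ of them tend to the distinct points $\tilde m_j$, and the rest run to infinity in distinct directions. In both limits the differences $|v_k-v_l|$ are bounded below. So $0$ and $\infty$ lie at infinite distance.

Now suppose that $u(z_1)$ is finite for some $z_1$. By (1) and (3), the function $u(z)+\frac12D(z_1,z)$ attains a finite minimum at some $z_0\in C$. By (\ref{descent}) and the triangle inequality, it is strictly smaller at nearby points. This contradiction establishes (\ref{equal}).

We can now read off the sum rule. Let $T(a)=e_i-e_j$, and suppose that $a$ is off the walls. This means that in neither theory is it a sum of two or more occupied classes on its own ray. Both sides of (\ref{main}) are then locally constant in $z$. Since $Z_a$ is not constant, we may assume that its ray is not exceptional.

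The part of $A_\ell$ in class $a$ is $H_+/(y^{-1}-y)$, where $H_+=\sum\Omega(\gamma;y)X_\gamma$ is summed over the class with all quarks on the $+$ side. Let $H_-$ be the same sum with $q_j$ moved to the $-$ side. The sides of the quarks other than $q_i$ and $q_j$ are irrelevant, since they pair to zero with this class. Equations (\ref{flip}) and (\ref{conj}) give $H_+=H_-(1-y^{-1}X_{q_j})$, and so $[H_+]_j=(1-y^2)[H_-]_j$. The class $a$ component of (\ref{equal}) thus reads
\begin{equation}
y\,[H_-]_j=\mu(a)\,\varphi(x_a).
\label{read}
\end{equation}
Substituting (\ref{weight}) and (\ref{mono}) gives (\ref{main}).

It remains to treat the flavour classes. Let $\ell$ be the ray of a primitive $f_0\in\Gamma_f$. Since the masses are generic, the only flavour classes on $\ell$ are the multiples of $f_0$. Define
\begin{equation}
\Delta(z)=S^B_\ell(z)\,\varphi\big(S^A_\ell(z)\big)^{-1}.
\end{equation}
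Call $z$ generic if no class with $T\neq0$ lies on an exceptional ray. This excludes only countably many curves. Indeed the monodromy of the $v_i$ is the full symmetric group, so $Z_a$ is non-constant whenever $T(a)\neq0$. At generic $z$ the matrix $\Delta$ is diagonal.

Take any $z_0\in C$ and a generic point $z$ nearby. In each theory, (A1) gives $S_\ell(z_0)=F_+S_\ell(z)F_-$, where $F_\pm$ are the products over the neighbouring rays on the two sides of $\ell$. In a narrow sector these rays contain no flavour class below the cutoff. By (\ref{equal}), $F_\pm$ are then the same in both theories. Hence
\begin{equation}
\Delta(z_0)=F_+\,\Delta(z)\,F_+^{-1}.
\end{equation}
Suppose that at all generic $z$ the terms of $\Delta$ lighter than $kf_0$ are central. Conjugation by $F_+$ then leaves the term of class $kf_0$ unchanged. That term defines a single-valued, locally constant diagonal matrix on all of $C$. The monodromy permutes the vacua transitively, so this matrix is central too. By induction $\Delta$ is central, and therefore independent of $z$.

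The element $\rho_0(A_\ell)$ is also independent of $z$. This follows from (B1), because $\rho_0$ equals $1$ on the neighbouring ray factors. We can thus evaluate both quantities at small $z$, using (A4) and (B4). Up to the sign of $f_0$, there are two non-trivial cases.

(1) For $f_0=c_k-\tilde c_j$ there is one hypermultiplet, of charge $f_0+q_k$. It gives $\rho_0(A_\ell)=E(yX_{f_0})$. At level one it gives the same factor in every vacuum, multiplied by $1-y^2X_{f_0}$ in vacuum $k$.

(2) For $f_0=c_k-c_l$ there are hypermultiplets $f_0+q_k$ and $f_0-q_l$, and a vector multiplet $f_0+q_k-q_l$. At level zero their weighted characters add to $y+y^{-1}-(y+y^{-1})=0$, so $\rho_0(A_\ell)=1$. In vacuum $k$ they add to $y^3+y^{-1}-y^2(y+y^{-1})=y^{-1}-y$, which gives the factor $(1-X_{f_0})^{-1}$. In vacuum $l$ they give $1-X_{f_0}$, and in the other vacua they give $1$.

Compare these with (\ref{factors}), taking ratios between vacua to remove $\Delta$. This fixes the signs in (A4), and gives $\varphi(x_{f_0})=y^2X_{f_0}$ in the first case and $\varphi(x_{f_0})=X_{f_0}$ in the second. These classes generate $\Gamma_f$. The opposite rays work in the same way, with $y$ inverted. We conclude that, for all $z$,
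\begin{equation}
\varphi(x_f)=y^{2\nu(f)}X_f,\qquad S^B_\ell=\rho_0(A_\ell)\,\varphi(S^A_\ell).
\label{last}
\end{equation}

At generic $z$ all the factors commute. We may take logarithms using (\ref{U}) and remove the multiple covers by induction on the multiple of $f_0$. The constancy of $\rho_0(A_\ell)$ then becomes (\ref{bulk}), and (\ref{last}) becomes (\ref{neutral}).

\section{Consequences}

Setting $y=1$ gives the relations between the ordinary indices,
\begin{equation}
\mu(a)=\pm\sum_n(-1)^{n_i+n_j}\,\Omega(\gamma+n\cdot q),\qquad
\omega_i(f)=\sum_nn_i\,\Omega(f+n\cdot q).
\end{equation}
In particular, every charge with non-zero index in Theory A has a BPS partner of the same mass in Theory B, at any coupling.

The dependence on $y$ constrains the spins. Suppose that only one charge contributes to (\ref{main}). Its character is then a monomial. It is also symmetric under $y\to y^{-1}$, so it equals the constant $\pm\mu(a)$. In this situation the spin character is that of hypermultiplets alone, as proposed in \cite{dht}. Conversely, a multiplet of higher spin can never be the only state in its class.

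A simple wall illustrates how higher spins enter. Let $\gamma$ and $\gamma'$ be hypermultiplets with $T=e_1-e_2$ and $T=e_2-e_3$, and let $\pr\gamma{\gamma'}=p>0$. With $q_2$ on the $+$ side, $\gamma$ is accompanied by $\gamma+q_2$, whose pairing with $\gamma'$ is $p+1$. When the two classes align, Theory A gains a single soliton. Theory B gains two multiplets, of spins $(p-1)/2$ and $p/2$. Writing $[p]=(y^p-y^{-p})/(y-y^{-1})$, their contribution to (\ref{main}) is
\begin{equation}
(-1)^{p-1}\big([p]-y\,[p+1]\big)=(-1)^p\,y^{p+1}.
\end{equation}
This is a monomial, as required. At $y=1$ it reduces to the type of cancellation observed in \cite{ly}.

Next consider strong coupling, with $\Nt=0$ and small generic masses. The vacua lie near the vertices of a regular polygon. Between vacua $p$ steps apart, Theory A has one soliton for each weight of the $p$-th antisymmetric representation of $SU(N)$ \cite{cv,hh}. By (\ref{main}), each of these $\binom Np$ classes is occupied in Theory B, and its weighted character is a monomial with coefficient $\pm1$. The sum vanishes for every other class of the same topological charge. For $N$ flavours this establishes, as a statement about indices, the strong-coupling prediction of \cite{dht}, which was the starting assumption of \cite{dp}. For $\Nt>0$ the sum rule reduces the corresponding question to the soliton spectrum of Theory A.

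The role of the massive vector multiplets was left open in \cite{dht}. Equation (\ref{bulk}) shows that at all couplings their indices cancel against those of other states of the same mass. What remains at level zero is the index of the $N\Nt$ hypermultiplets which survive the Higgs mechanism. At level one the cancellation is incomplete, and the remainder is the particle spectrum of Theory A. At weak coupling, for example, $\omega_k(c_k-c_l)=-1$ is the sum of $+1$ from a quark and $-2$ from a W-boson. The vector multiplets are thus a necessary part of the correspondence.

Finally, we note the limits of the result. The sum rules determine the indices of Theory A from those of Theory B, but they do not give the individual four-dimensional indices. They also say nothing about states whose topological charge is neither zero nor a root of $SU(N)$, since $\rho$ annihilates these. Such states can act at higher levels of the Fock space. It is natural to expect that level $k$ describes $k$ vortices, but we have not shown this. The conformal case $\Nt=N$ has an additional singular point at $z=1$, and is not covered by step (3) of Section 4.

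\section*{Appendix A}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

Here we derive (A3) for the matrices $S^B_\ell$. Near the root, the four zeros of the quartic (\ref{ad}) form two tight pairs, with vanishing cycles $q_1$ and $q_2$. The other light states join one pair to the other. They lie in the classes $\pm a_b$, where $T(a_b)=e_1-e_2$.

For a charge $\gamma$ in the class $a_b$ we have
\begin{equation}
X_\gamma(1-yX_{q_1})=X_\gamma+X_{\gamma+q_1},\qquad
X_\gamma(1-y^{-1}X_{q_2})=X_\gamma+X_{\gamma+q_2}.
\end{equation}
By (\ref{flip}), moving $(q_1,q_2)$ from the sides $(+,-)$ to the sides $(-,+)$ therefore multiplies the number of hypermultiplets in this class by four. By (B3) that number always lies between one and four. So on the sides $(+,-)$ there is exactly one, and from now on $\gamma$ denotes its charge. On the sides $(+,+)$ the states are $\gamma$ and $\gamma+q_2$. On the sides $(-,-)$ they are $\gamma$ and $\gamma+q_1$.

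Start on a curve where $Z_{a_b}$ lies on $\ell$, with the quarks fixed at phase $\theta+\pi/2$. The calculation leading to (\ref{read}) gives
\begin{equation}
S^B_\ell=1+s,\qquad s=y\,[X_\gamma]_2.
\end{equation}
Now move $z$ counterclockwise to the next curve. The phase of $Z_{a_b}$ increases by $\pi$ and passes both quarks, leaving the states $\gamma$ and $\gamma+q_1$. Their antiparticles, which now lie on $\ell$, are $\gamma'$ and $\gamma'+q_1$ with $\gamma'=-\gamma-q_1$. Repeating this step twice more, with the roles of the quarks alternating, gives
\begin{equation}
\gamma'=-\gamma-q_1,\qquad\gamma''=\gamma+q_1-q_2,\qquad\gamma'''=-\gamma-2q_1+q_2.
\end{equation}
The second curve carries $\bar s=y[X_{\gamma'}]_1$. The third carries $y[X_{\gamma''}]_2$, which equals $s$ by (\ref{weight}). Since $\pr{\gamma'}\gamma=-1$,
\begin{equation}
\bar ss=y^2(-y)^{-1}[X_{-q_1}]_2=-1_2.
\end{equation}
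This is the first relation in (\ref{local}).

After a full turn we must recover the original spectrum. The monodromy $h$ exchanges $q_1$ and $q_2$ and sends $\gamma'''$ to $\gamma$. Hence
\begin{equation}
h(\gamma)=-\gamma+q_1-2q_2=\gamma'+2q_1-2q_2,
\label{hg}
\end{equation}
and (\ref{weight}) gives $h(s)=\bar s$.

We also need the action of $h$ on charges involving the other vacua. As $c$ circles the origin, the two pairs of zeros are exchanged by a counterclockwise half-turn, and each pair may twist internally. The corresponding braid acts on $\Gamma$ as
\begin{equation}
h=R\,\tau_{q_1}^{\,l_1}\tau_{q_2}^{\,l_2},\qquad R=\tau_\gamma\tau_{q_1}\tau_{q_2}\tau_\gamma,
\end{equation}
for some integers $l_1$ and $l_2$. Direct substitution shows that $R$ exchanges $q_1$ and $q_2$, and that $R(\gamma)=-\gamma+q_1-q_2$. Thus $h(\gamma)=-\gamma+(1-l_2)q_1+(l_1-1)q_2$, and (\ref{hg}) fixes $l_1=-1$ and $l_2=0$. As a check, this braid has total degree three. That agrees with the discriminant of (\ref{ad}), which is proportional to $\epsilon_1\epsilon_2c^3$ near the root.

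For each $k>2$, choose $\beta\in\Gamma$ with $T(\beta)=e_1-e_k$. By adding a multiple of $q_1$ we can arrange that $\pr\gamma\beta=0$. Then $R(\beta)=\beta+q_1-\gamma$, and
\begin{equation}
h(\beta)=R(\beta-q_1)=(\gamma'+\beta)+2q_1-q_2.
\end{equation}
Put $\xi=[X_\beta]_k$. Equation (\ref{weight}) gives $h(\xi)=-[X_{\gamma'+\beta}]_k$. On the other hand $\pr{\gamma'}\beta=-1$, so
\begin{equation}
\bar s\,\xi=y(-y)^{-1}[X_{\gamma'+\beta}]_k=h(\xi).
\end{equation}

We have found that $h$ fixes the centre, exchanges $1_1$ with $1_2$, and sends $s$ to $\bar s$ and each $\xi$ to $\bar s\xi$. Conjugation by $w=s+\bar s+\sum_{k>2}1_k$ does the same. These elements, together with the inverses of $s$ and the $\xi$ between the relevant vacua, generate $\A^B$. This proves the second relation in (\ref{local}).

\end{document}
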